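\documentclass[12pt, a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}

\def\eu{{\ensuremath{\mathrm{e}}}}
\def\iu{{\ensuremath{\mathrm{i}}}}
\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Cset}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\numberwithin{equation}{section}

\title{On complex zero decreasing sequences beyond Laguerre's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A positive sequence $(\gamma_k)$ is complex zero decreasing if multiplying the coefficients of a real polynomial by $\gamma_k$ never increases the number of non-real zeros. Laguerre constructed a family of such sequences in 1884, and a basic question in the Karlin--Laguerre problem is whether there are others. We show that there are, the simplest being $(2, 1/3!, 1/6!, 1/9!,\dots)$. More generally, the Mittag-Leffler sequence $1/\Gamma(\alpha k+\beta)$ stays complex zero decreasing under explicit perturbations of its first term for $\alpha\ge 3$, and of all its terms for $\alpha \ge 6$. The proof combines a complete monotonicity property with a modulus inequality for products over real zeros. We also prove the tropical rule of signs conjectured by Forsg\aa rd, Novikov and Shapiro. It implies that every positive sequence with $\gamma_k^2\ge 37\gamma_{k-1}\gamma_{k+1}$ is complex zero decreasing, which answers a question of Craven and Csordas on the sequences $\eu^{-k^r}$.
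\end{abstract}

\section{Introduction}

A sequence $\gamma=(\gamma_k)_{k\ge 0}$ of positive numbers acts on real polynomials through the diagonal operator
\[
T_\gamma\Big(\sum_{k} a_k x^k\Big)\, =\, \sum_k \gamma_k a_k x^k .
\]
It is called a complex zero decreasing sequence (CZDS) if, for every real polynomial $p\neq 0$, the polynomial $T_\gamma p$ has at most as many non-real zeros as $p$. Here and below, zeros are counted with multiplicity. We write $Z_+(p)$ for the number of positive zeros of $p$. The operator $T_\gamma$ preserves the degree and the order of vanishing at the origin, and it commutes with $x\mapsto -x$. Hence $\gamma$ is a CZDS as soon as
\begin{equation}\label{eq:pos}
Z_+(p)\,\le\, Z_+(T_\gamma p)\qquad\mbox{for every real polynomial $p\ne 0$.}
\end{equation}

The classical source of examples is a theorem of Laguerre \cite{Lag}, by which $\gamma_k=\phi(k)$ is a CZDS whenever
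\begin{equation}\label{eq:Lag}
\phi(z)\, =\, C\,\eu^{bz-cz^2}\prod_{n}\Big(1+\frac{z}{\zeta_n}\Big)\eu^{-z/\zeta_n}
\end{equation}
with $C>0$, $b\in\Rset$, $c\ge 0$, $\zeta_n>0$ and $\sum\zeta_n^{-2}<\infty$. We call these the Laguerre sequences. By the Weierstrass product for $1/\Gamma$, they include the coefficients $1/\Gamma(\alpha k+\beta)$ of the Mittag-Leffler function $E_{\alpha,\beta}$, for all $\alpha,\beta>0$. The description of all CZDS is known as the Karlin--Laguerre problem. We refer to \cite{Karlin,CC95} and to the survey \cite{CC04} for its history.

The partial answers found so far all point to the converse of Laguerre's theorem. Bakan, Craven, Csordas and Golub \cite{BCCG} proved that a positive CZDS with $\limsup \gamma_k^{1/k}>0$ is a Laguerre sequence. Bakan and Ruscheweyh \cite{BR} reached the same conclusion under Carleman's condition
\begin{equation}\label{eq:Carl}
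\sum_{k\ge 1}\gamma_k^{1/(2k)}\, =\, \infty .
\end{equation}
Craven and Csordas \cite{CC95,CC04} asked what happens for faster decay, and in particular whether $\eu^{-k^r}$ is a CZDS for $r\ge 3$. Forsg\aa rd, Novikov and Shapiro \cite{FNS} showed that a positive answer would follow from a tropical analogue of Descartes' rule of signs, which they conjectured and verified up to degree four. We know of no earlier proof that a positive CZDS other than a Laguerre sequence exists.

Our first result is that the converse of Laguerre's theorem already fails at factorial rates. For $\alpha\ge 3$ we show that the first term of $1/\Gamma(\alpha k+\beta)$ can be moved in an explicit interval without losing the CZDS property, whereas a Laguerre sequence is determined by any of its tails. In particular, the number $2$ in \eqref{eq:Carl} cannot be replaced by $3$. For $\alpha\ge 6$, all terms can be moved independently of each other.

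The method has a parallel in the paper \cite{GGPS} by Garrappa, Gerhold, Popolizio and Simon, which does not deal with this problem. There, $|E_{\alpha,\beta}(z)|$ is compared with a value on the real axis in two ways: through a Laplace representation when the function is completely monotone, and factor by factor in the Hadamard product when its zeros are real. Here the two structures appear at the same time. The test function which detects the zeros of $p$ splits into a completely monotone factor and a product over real zeros. The first factor is handled by log-convexity, and the second by the modulus inequality
\begin{equation}\label{eq:mod}
\big|1-v\,\eu^{\iu\pi/3}\big|^4\,\ge\, |1-2v|,\qquad v\ge 0 .
\end{equation}

Our second result, which is independent of the first, is a proof of the conjecture of \cite{FNS} in all degrees. It yields a criterion of Hutchinson type for CZDS, which covers $\eu^{-k^r}$ for all real $r\ge 5/2$. We do not obtain a description of all CZDS, and some remaining questions are gathered in the last section.

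\section{Factorially decreasing sequences}\label{S:Fact}

In this section we perturb the Mittag-Leffler coefficients. We need two lemmas. The first one says that an exponential sum with the maximal number of real zeros becomes completely monotone once these zeros are divided out. It is a form of the classical positivity of exponential B-splines -- see \cite{CS,Karlin} -- and we include the short proof.

\medskip

\begin{lemma}\label{CM}
Let $m\ge 0$, $0<s_0\le \dots\le s_m$ and $0<\rho_1<\dots<\rho_m$. There exists a probability measure $\nu$ on $[s_0,s_m]$ such that the function
\begin{equation}\label{eq:K}
K(t)\, =\, H(t)\prod_{i=1}^m\Big(1-\frac{t}{\rho_i}\Big),\qquad\mbox{with}\qquad H(t)\,=\,\int \eu^{-st}\,\nu(ds),
\end{equation}
solves the differential equation $\prod_{j=0}^m\big(\frac{d}{dt}+s_j\big)K=0$.
\end{lemma}

\begin{proof}
The case $m=0$ is trivial. Let $m\ge 1$ and suppose first that the $s_j$ are distinct. By linear algebra there is a non-zero real exponential sum $L(t)=\sum_{j=0}^m c_j\eu^{-s_jt}$ vanishing at $\rho_1,\dots,\rho_m$. Define
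\[
\sigma_1(s)\, =\, \sum_{s_j\le s}c_j\,\eu^{\rho_1(s-s_j)}\qquad\mbox{and}\qquad \sigma_{i+1}(s)\, =\, \int_{-\infty}^s \eu^{\rho_{i+1}(s-u)}\sigma_i(u)\,du,\quad 1\le i<m.
\]
We claim that $\sigma_i$ vanishes outside $[s_0,s_m)$, has at most $m-i$ sign changes, and satisfies
\begin{equation}\label{eq:sig}
\int \eu^{-st}\sigma_i(s)\,ds\, =\, \frac{L(t)}{(t-\rho_1)\cdots(t-\rho_i)}\cdot
\end{equation}
For $s\ge s_m$ we have $\sigma_1(s)=\eu^{\rho_1s}L(\rho_1)=0$, and $\eu^{-\rho_1 s}\sigma_1(s)$ is constant on each of the $m$ intervals $[s_{j-1},s_j)$. Formula \eqref{eq:sig} follows by direct integration for large $t$, and then for all $t$ by analyticity. This proves the claim for $i=1$.

Assume the claim for some $i<m$. The right-hand side of \eqref{eq:sig} vanishes at $\rho_{i+1}$, so that $\sigma_{i+1}(s)=0$ for $s\ge s_m$, and \eqref{eq:sig} for $i+1$ follows by convolution. The function $\eu^{-\rho_{i+1}s}\sigma_{i+1}(s)$ is non-zero and absolutely continuous, and it vanishes at $s_0$ and $s_m$. Its derivative $\eu^{-\rho_{i+1}s}\sigma_i(s)$ therefore has at least one more sign change than it has, which completes the induction. In particular $\sigma_m$ has constant sign, and we can take for $\nu$ the normalization of $\sigma_m(s)\,ds$. Then $K$ is a constant multiple of $L$.

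In the general case we apply the above to the distinct numbers $s_j+j/n$ and let $n\to\infty$. Along a subsequence, the corresponding measures converge weakly to a probability measure on $[s_0,s_m]$. Their supports being bounded, the Laplace transforms converge together with all their derivatives, and the differential equation passes to the limit.
\end{proof}

In the remainder of this section we fix $\alpha\ge 3$ and $\beta>0$, and we set
\[
\delta\,=\,0\quad\mbox{if $\alpha<6$},\qquad\qquad \delta\,=\,1/8\quad\mbox{if $\alpha\ge 6$},
\]
with the convention $0^0=1$. We also set $V=|X|^{2/3}$, where $X$ is a standard Cauchy random variable. The classical formula $\E[|X|^s]=1/\cos(\pi s/2)$ for $|s|<1$ gives
\begin{equation}\label{eq:V}
\E[V]\,=\,2\qquad\mbox{and}\qquad \E[\log V]\,=\,0.
\end{equation}
The second lemma contains the factor by factor comparison.

\medskip

\begin{lemma}\label{Mod}
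For every $w\in\Cset$ and $v\ge 0$, one has
\begin{align}
\E\big[\log|1-wV^\alpha|\big]\, &\ge\, \log(1+\delta|w|),\label{eq:free}\\
\E\big[\log|(1-vV)(1-v^\alpha V^\alpha)|\big]\, &\ge\, \log\big(|1-2v|\,(1+\delta v^\alpha)\big).\label{eq:tied}
\end{align}
\end{lemma}

\begin{proof}
Let $P_z(\xi)=\Im z/(\pi|\xi-z|^2)$ be the Poisson kernel of the upper half-plane. Since $1-vz^2$ has only real zeros, Poisson's formula gives
\[
\int_\Rset \log|1-v\xi^2|\,P_z(\xi)\,d\xi\, =\, \log|1-vz^2|,\qquad \Im z>0.
\]
The density of $X$ is $P_\iu$, and the density of its real cube root is
\[
\frac{3\xi^2}{\pi(1+\xi^6)}\, =\, \frac{1+\xi^2}{\pi(1-\xi^2+\xi^4)}\,-\,\frac{1}{\pi(1+\xi^2)}\, =\, P_{\eu^{\iu\pi/6}}(\xi)+P_{\eu^{5\iu\pi/6}}(\xi)-P_\iu(\xi).
\]
We deduce
\begin{equation}\label{eq:exact}
\E\big[\log|1-v^3V^3|\big]=\log(1+v^3)\qquad\mbox{and}\qquad \E\big[\log|1-vV|\big]=\log\frac{1-v+v^2}{1+v}\cdot
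\end{equation}
For $t\ge 0$ we have $|1-t^\alpha|\ge|1-t^3|$. If $\alpha\ge 6$, then expanding the product separately for $t\le 1$ and $t\ge 1$ gives the better bound $|1-t^\alpha|\ge|1-t^3|(1+t^{\alpha-3})$. In that case the convexity of $u\mapsto\log(1+\eu^u)$ and \eqref{eq:V} also yield $\E[\log(1+(vV)^{\alpha-3})]\ge\log(1+v^{\alpha-3})$. Setting $M(v)=1$ for $\alpha<6$ and $M(v)=1+v^{\alpha-3}$ for $\alpha\ge 6$, we obtain in both cases
\begin{equation}\label{eq:M}
\E\big[\log|1-v^\alpha V^\alpha|\big]\,\ge\,\log\big((1+v^3)M(v)\big).
\end{equation}
This implies \eqref{eq:free} on taking $v=|w|^{1/\alpha}$, because $|1-wV^\alpha|\ge|1-|w|V^\alpha|$ and $(1+v^3)M(v)\ge 1+\delta v^\alpha$.

We now turn to \eqref{eq:tied}. By \eqref{eq:exact} and \eqref{eq:M}, its left-hand side is at least $\log((1-v+v^2)^2M(v))$. The two identities
\[
(1-v+v^2)^2-(1-2v)=v^2(3-2v+v^2),\qquad (1-v+v^2)^2+(1-2v)=(1-v)^2(2+v^2)
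\]
show that $(1-v+v^2)^2\ge|1-2v|$, which is \eqref{eq:mod}. This finishes the proof when $\alpha<6$ or $v\le 2$, since then $M(v)\ge 1+\delta v^\alpha$. If $\alpha\ge 6$ and $v\ge 2$, we have $1+\delta v^\alpha\le v^3M(v)/8$, and it remains to observe that $|1-2v|\,v^3/8\le v^4/4\le(1-v+v^2)^2$.
\end{proof}

The next proposition is the central estimate. Its constants depend neither on the degree of $f$ nor on the number and position of the $\rho_i$.

\medskip

\begin{proposition}\label{Key}
Let $K$ be as in \eqref{eq:K}, and let $f(y)=\sum_j a_jy^j$ be a non-zero polynomial vanishing at $\rho_1^\alpha,\dots,\rho_m^\alpha$. Then, one has
\[
\sum_j 2^{-\beta}(2^{-\alpha}\delta)^j\,|a_j|\int_0^\infty t^{\alpha j+\beta-1}|K(t)|\,dt\; <\; \int_0^\infty t^{\beta-1}\,|f(t^\alpha)K(t)|\,dt .
\]
\end{proposition}

\begin{proof}
All integrals converge, since $H(t)\le\eu^{-s_0t}$. Write
\[
f(y)\,=\,a_r\,y^r\prod_{i=1}^m\Big(1-\frac{y}{\rho_i^\alpha}\Big)\prod_l(1-w_l\,y)
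\]
with $a_r\ne 0$ and $w_l\in\Cset$. For $y\ge 0$, the majorant $f^\sharp(y)=\sum_j|a_j|y^j$ satisfies
\begin{equation}\label{eq:maj}
f^\sharp(y)\,\le\,|a_r|\,y^r\prod_{i=1}^m\Big(1+\frac{y}{\rho_i^\alpha}\Big)\prod_l(1+|w_l|\,y).
\end{equation}
Set $W(t)=|f(t^\alpha)K(t)|$ and fix $\tau>0$. We bound $\E[\log W(\tau V)]$ from below, one factor at a time. The function $H$ is log-convex by H\"older's inequality, so that Jensen's inequality and \eqref{eq:V} give
\[
\E[\log H(\tau V)]\,\ge\,\log H(2\tau).
\]
The monomial contributes $\log(|a_r|\tau^{\alpha r})\ge\log(|a_r|(\delta\tau^\alpha)^r)$. To each of the pairs $(1-t/\rho_i)(1-t^\alpha/\rho_i^\alpha)$ we apply \eqref{eq:tied} with $v=\tau/\rho_i$, and to each remaining factor we apply \eqref{eq:free} with $w=w_l\tau^\alpha$. Adding up and using \eqref{eq:maj}, we get
\[
\exp\E[\log W(\tau V)]\,\ge\, f^\sharp(\delta\tau^\alpha)\,|K(2\tau)| .
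\]
The random variable $V^\beta W(\tau V)$ is not a.s.\ constant, and $\E[\log V]=0$. A second application of Jensen's inequality therefore gives
\[
\E\big[V^\beta W(\tau V)\big]\, >\, f^\sharp(\delta\tau^\alpha)\,|K(2\tau)|
\]
for every $\tau>0$. We multiply by $\tau^{\beta-1}$ and integrate over $(0,\infty)$. Substituting $t=\tau V$ on the left and $t=2\tau$ on the right, we obtain
\[
\int_0^\infty t^{\beta-1}W(t)\,dt\, >\, 2^{-\beta}\int_0^\infty t^{\beta-1}f^\sharp(2^{-\alpha}\delta\, t^\alpha)\,|K(t)|\,dt,
\]
as required.
\end{proof}

\begin{remark}
For $m=0$ and $\delta=0$, the proposition says that a polynomial cannot be small in a weighted $L^1$ norm while being large at the origin. This expresses the indeterminacy of a Stieltjes moment problem, and averaging the logarithm against a Cauchy law is the classical argument behind Krein's criterion -- see \cite{Akh}. What is needed here is uniformity with respect to the $\rho_i$. It comes from \eqref{eq:mod}: each zero of $K$ is also a zero of $f(t^\alpha)$, and the latter makes up for the loss caused by the former.
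\end{remark}

We can now prove the main result of this section.

\medskip

\begin{theorem}\label{Main}
Let $\beta>0$, and let $(\varepsilon_k)_{k\ge 0}$ be a real sequence satisfying one of the following conditions.

{\em (a)} $\alpha\ge 3$, $|\varepsilon_0|\le 2^{-\beta}$ and $\varepsilon_k=0$ for all $k\ge 1$.

{\em (b)} $\alpha\ge 6$ and $|\varepsilon_k|\le 2^{-\beta-(\alpha+3)k}$ for all $k\ge 0$.

\noindent Then, the sequence
\[
\gamma_k\, =\, \frac{1}{(1+\varepsilon_k)\,\Gamma(\alpha k+\beta)}
\]
satisfies \eqref{eq:pos}, and is hence a {\em CZDS}.
\end{theorem}

\begin{proof}
In both cases we have $|\varepsilon_j|\le 2^{-\beta}(2^{-\alpha}\delta)^j$ for all $j$. Let $p\neq 0$ be a real polynomial, and set
\[
f(y)\,=\,T_\gamma p(y)\,=\,\sum_j a_jy^j\qquad\mbox{and}\qquad g(y)\,=\,\sum_j\varepsilon_ja_jy^j .
\]
By Euler's integral, for $s>0$ one has
\begin{equation}\label{eq:Lap}
s^{-\beta}p(s^{-\alpha})\, =\, \int_0^\infty \eu^{-st}\,t^{\beta-1}\big(f(t^\alpha)+g(t^\alpha)\big)\,dt .
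\end{equation}
Let $\rho_1^\alpha<\dots<\rho_m^\alpha$ be the positive zeros of $f$ of odd multiplicity, with $\rho_i>0$. Since $m\le Z_+(f)$, it is enough to show that $Z_+(p)\le m$.

Suppose the contrary. Then the function \eqref{eq:Lap} has zeros $0<s_0\le\dots\le s_m$, each of them being repeated at most as often as its multiplicity. Differentiating under the integral sign, we see that $t^{\beta-1}(f(t^\alpha)+g(t^\alpha))$ is orthogonal on $(0,\infty)$ to all solutions of the differential equation of Lemma \ref{CM}, and in particular to the function $K$ given by that lemma. Since $H>0$, the product $f(t^\alpha)K(t)$ does not change sign on $(0,\infty)$. Therefore
\begin{align*}
\int_0^\infty t^{\beta-1}|f(t^\alpha)K(t)|\,dt\, &=\, \bigg|\int_0^\infty t^{\beta-1}g(t^\alpha)K(t)\,dt\,\bigg|\\
&\le\,\sum_j|\varepsilon_j|\,|a_j|\int_0^\infty t^{\alpha j+\beta-1}|K(t)|\,dt,
\end{align*}
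which contradicts Proposition \ref{Key}.
\end{proof}

The announced failure of the converse of Laguerre's theorem is a simple consequence.

\medskip

\begin{corollary}\label{Counter}
In Theorem \ref{Main}, suppose that $(\varepsilon_k)$ is finitely supported and not identically zero. Then $\gamma$ is a {\em CZDS} but not a Laguerre sequence. In particular, this is the case for
\[
\Big(\gamma_0,\;\frac{1}{3!},\;\frac{1}{6!},\;\frac{1}{9!},\;\dots\Big),\qquad \gamma_0\in[2/3,2],\quad \gamma_0\neq 1 .
\]
\end{corollary}

\begin{proof}
Since $1/\Gamma(\alpha k+\beta)$ is a Laguerre sequence, it suffices to show that two Laguerre sequences which agree for $k\ge N$ are equal. If $\gamma_k=\phi(k)$ with $\phi$ as in \eqref{eq:Lag}, then Frullani's integral gives
\begin{equation}\label{eq:dk}
d_k\,=\,\log\frac{\gamma_{k+1}^2}{\gamma_k\gamma_{k+2}}\, =\, 2c\,+\int_0^\infty \eu^{-kt}\,\frac{(1-\eu^{-t})^2}{t}\sum_n\eu^{-\zeta_nt}\,dt\, =\, \int_{(0,1]}u^k\,\eta(du)
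\end{equation}
for all $k\ge 0$, where $\eta$ is a finite positive measure on $(0,1]$. By the Weierstrass approximation theorem, the numbers $d_k$ with $k\ge N$ determine the measure $u^N\eta(du)$. They hence determine $\eta$, and all the $d_k$. The terms $\gamma_{N-1},\dots,\gamma_0$ are then recovered one after the other. The last assertion is the case $\alpha=3$, $\beta=1$ of Theorem \ref{Main} (a).
\end{proof}

\begin{remark}
{\em (a)} By Stirling's formula, the last example satisfies $\sum_k\gamma_k^{1/(3k)}=\infty$, which is to be compared with \eqref{eq:Carl}.

\medskip

{\em (b)} For $\alpha\le 2$ the sequence $1/\Gamma(\alpha k+\beta)$ satisfies \eqref{eq:Carl}. By the theorem of \cite{BR} and the above proof, no change of finitely many of its terms gives another positive {\em CZDS}. Some lower bound on $\alpha$ is thus necessary in Theorem \ref{Main}.
\end{remark}

\section{Rapidly decreasing sequences}\label{S:Rapid}

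In this section we show that when the decay is Gaussian and fast enough, no analytic structure at all is required of $\gamma$. Let $p(x)=\sum_k a_kx^k$ be a non-zero real polynomial. Following \cite{FNS}, we say that the index $k$ is tropical if there exists $x>0$ such that
\begin{equation}\label{eq:trop}
|a_k|\,\eu^{-k^2}x^k\,\ge\,|a_l|\,\eu^{-l^2}x^l\qquad\mbox{for all $l$.}
\end{equation}
Equivalently, the point $(k,\log|a_k|-k^2)$ lies on the least concave majorant of all the points $(l,\log|a_l|-l^2)$ with $a_l\ne 0$. In particular, the smallest and the largest index of a non-zero coefficient are tropical. Let $k_0<\dots<k_r$ be the tropical indices, and let $S(p)$ be the number of sign changes in $a_{k_0},\dots,a_{k_r}$. In the terminology of \cite{FNS}, this is the number of positive essential tropical roots. The following statement is the conjecture of that paper, its counterpart for negative zeros being obtained from $p(-x)$.

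\medskip

\begin{theorem}\label{Trop}
For every non-zero real polynomial $p$, one has $Z_+(p)\le S(p)$.
\end{theorem}

\begin{proof}
We start as in Laguerre's proof of Descartes' rule. Call gaps the intervals $[k_{i-1},k_i]$. Let $\mathcal M$ be the set of midpoints of the gaps such that $a_{k_{i-1}}a_{k_i}<0$, so that $\mathcal M$ has $S(p)$ elements, and put
\[
\varphi(k)\,=\,\prod_{\kappa\in\mathcal M}(k-\kappa),\qquad b_k\,=\,\varphi(k)\,a_k,\qquad q(x)\,=\,\sum_kb_kx^k .
\]
The numbers $b_{k_0},\dots,b_{k_r}$ are non-zero and have the same sign, which we may assume to be positive. By Rolle's theorem, each operator $x\frac{d}{dx}-\kappa=x^{\kappa+1}\frac{d}{dx}x^{-\kappa}$ lowers the number of positive zeros by at most one. Hence $Z_+(p)\le S(p)+Z_+(q)$, and it is enough to prove that $q>0$ on $(0,\infty)$.

Say that a gap is long if its length is at least two. For a tropical index $A$, set $\omega_A=1/2$ if $A$ is an endpoint of two long gaps, and $\omega_A=1$ otherwise. We will show that for every long gap $[A,B]$ and every $x>0$,
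\begin{equation}\label{eq:gap}
\sum_{A<k<B}|b_k|\,x^k\, <\, \omega_Ab_Ax^A+\omega_Bb_Bx^B .
\end{equation}
Every non-tropical index with $a_k\ne 0$ lies inside a long gap, so that summing \eqref{eq:gap} over these gaps gives $q(x)>0$.

\medskip

Fix a long gap and write $L=B-A$, $k=A+j$ and $\theta=j/L$, with $0<j<L$. Since $(1-\theta)A^2+\theta B^2-k^2=j(L-j)$, the definition of tropical indices gives
\begin{equation}\label{eq:ak}
|a_k|\,\le\,\eu^{-j(L-j)}\,|a_A|^{1-\theta}|a_B|^\theta .
\end{equation}
We next bound the ratio $|\varphi(k)|/(|\varphi(A)|^{1-\theta}|\varphi(B)|^\theta)$ factor by factor. The midpoint of $[A,B]$, if it belongs to $\mathcal M$, contributes a factor at most one. A point $\kappa=B+d$ with $d>0$ contributes
\[
h(d)\,=\,\frac{d+n}{(d+L)^{n/L}\,d^{\,1-n/L}},\qquad\mbox{where}\quad n=L-j .
\]
We have $h\ge 1$ by the concavity of $\log$, and $h$ is non-increasing by the convexity of $u\mapsto 1/u$. The points of $\mathcal M$ are at mutual distance at least one. If those to the right of $B$ are all at distance at least $d$ from $B$, their total contribution is thus at most
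\[
G_d(n)\,=\,\prod_{i\ge 0}h(d+i)\,=\,\frac{\Gamma(d+L)^{n/L}\,\Gamma(d)^{1-n/L}}{\Gamma(d+n)}\,=\,\frac{(d)_L^{n/L}}{(d)_n},
\]
where we have used Gauss's product for the gamma function and the notation $(d)_n=\Gamma(d+n)/\Gamma(d)$. We can always take $d=1/2$. If $\omega_B=1/2$, then the gap following $B$ is long and we can take $d=1$. In both cases, the product of $\omega_B^{-\theta}$ and of this contribution is at most $\Lambda(L-j)$, with
\[
\Lambda(n)\,=\,\max\big\{G_{1/2}(n),\;2^{1-n/L}G_1(n)\big\}.
\]
By symmetry, the product of $\omega_A^{-(1-\theta)}$ and of the contribution of the points to the left of $A$ is at most $\Lambda(j)$. Together with \eqref{eq:ak} and the weighted arithmetic-geometric mean inequality, this yields
\[
|b_k|x^k\,\le\,\eta_j\,(\omega_Ab_Ax^A)^{1-\theta}(\omega_Bb_Bx^B)^\theta\,\le\,\eta_j\big((1-\theta)\,\omega_Ab_Ax^A+\theta\,\omega_Bb_Bx^B\big),
\]
where $\eta_j=\eu^{-j(L-j)}\Lambda(j)\Lambda(L-j)$. Since $\eta_j=\eta_{L-j}$, the inequality \eqref{eq:gap} will follow from
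\[
\Sigma_L\,=\,\sum_{j=1}^{L-1}\eta_j\,<\,2 .
\]

For $L=2$ we have $\Lambda(1)=\max\{\sqrt3,2\}=2$, whence $\Sigma_2=4/\eu<2$. For $L=3$ we have $\Lambda(1)^3=\max\{15,24\}=24$ and $\Lambda(2)^3=\max\{25/3,9\}=9$, whence $\Sigma_3=12/\eu^2<2$. For $L\ge 4$ we use $G_1\le G_{1/2}$, which gives
\[
\eta_j\,\le\,2\,\eu^{-j(L-j)}R_j,\qquad\mbox{with}\qquad R_j\,=\,\frac{(1/2)_L}{(1/2)_j\,(1/2)_{L-j}}\cdot
\]
If $L=4$, then $R_1=R_3=7$ and $R_2=35/3$, so that $\Sigma_4\le 28\,\eu^{-3}+\frac{70}{3}\,\eu^{-4}<1.83$. Finally, let $L\ge 5$ and $j\le L/2$. Then $n=L-j\ge 3$ and
\[
\eu^{-jn}R_j\,=\,\eu^{-jn}\prod_{i=0}^{j-1}\frac{n+i+1/2}{i+1/2}\,\le\,\big((2n+1)\,\eu^{-n}\big)^j .
\]
The right-hand side is at most $9\,\eu^{-4}<1/6$ for $j=1$, and at most $(7\eu^{-3})^j<0.35^j$ for $j\ge 2$. As $\sum_{j\ge 2}0.35^j<1/5$, we obtain $\Sigma_L<4(1/6+1/5)<2$, which completes the proof.
\end{proof}

Hutchinson's theorem \cite{Hut} implies that $T_\gamma$ preserves real-rootedness when $\gamma_k^2\ge 4\gamma_{k-1}\gamma_{k+1}$ for all $k\ge 1$. We now show that a larger constant gives the CZDS property. The passage from the tropical rule to CZDS through dominant terms is due to Forsg\aa rd, Novikov and Shapiro \cite{FNS}.

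\medskip

\begin{corollary}\label{Hutch}
Every positive sequence such that $\gamma_k^2\ge 37\,\gamma_{k-1}\gamma_{k+1}$ for all $k\ge 1$ is a {\em CZDS}. In particular, for every real $r\ge 5/2$ the sequence $\eu^{-k^r}$ is a {\em CZDS}, and it is not a Laguerre sequence.
\end{corollary}

\begin{proof}
Set $\lambda_k=\gamma_k\eu^{k^2}$ for $k\ge 0$ and $\lambda_{-1}=\lambda_0^2/(5\lambda_1)$. Since $37>5\eu^2$, we have $\lambda_k^2\ge 5\lambda_{k-1}\lambda_{k+1}$ for all $k\ge 0$. Let $k$ be a tropical index of $p$, let $x_k$ be a point where \eqref{eq:trop} holds, and put $y_k=(\lambda_{k-1}/\lambda_{k+1})^{1/2}$. The sequence $l\mapsto\log(\lambda_ly_k^l)$ takes the same value at $k-1$ and $k+1$, and its second differences are at most $-\log 5$. Hence $\lambda_ly_k^l\le 5^{-(l-k)^2/2}\lambda_ky_k^k$ for all $l$. Multiplying by \eqref{eq:trop} and setting $z_k=x_ky_k$, we get
\[
\sum_{l\ne k}|\gamma_la_l|\,z_k^l\,\le\,\bigg(2\sum_{n\ge 1}5^{-n^2/2}\bigg)\,|\gamma_ka_k|\,z_k^k\,<\,|\gamma_ka_k|\,z_k^k,
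\]
the bracket being less than $0.98$. It follows that $T_\gamma p(z_k)$ has the sign of $a_k$. Moreover, one has $z_{k_0}<\dots<z_{k_r}$, because the term of index $k$ is the strictly largest one at $z_k$ and the ratio of a higher term to a lower one is increasing in $z$. By Theorem \ref{Trop} we obtain $Z_+(T_\gamma p)\ge S(p)\ge Z_+(p)$, which is \eqref{eq:pos}.

For $\gamma_k=\eu^{-k^r}$ with $r\ge 5/2$, the numbers $d_k=(k+2)^r-2(k+1)^r+k^r$ increase to infinity, starting from $d_0=2^r-2>\log 37$. The first part hence applies. On the other hand, \eqref{eq:dk} shows that $(d_k)$ is non-increasing for a Laguerre sequence.
\end{proof}

\section{Discussion and open problems}\label{S:Conj}

We conclude by placing our results on the scale of decay rates. Under \eqref{eq:Carl}, the positive CZDS are exactly the Laguerre sequences, by \cite{BR}. At the rate $1/(3k)!$ this rigidity is lost by Corollary \ref{Counter}, and at the rate $1/(6k)!$ the class of CZDS contains an infinite-dimensional box by Theorem \ref{Main} (b). For sufficiently fast Gaussian decay, an inequality between consecutive terms is enough by Corollary \ref{Hutch}.

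It is natural to introduce the infimum $a_*$ of all $a>0$ for which there exists a positive CZDS which is not a Laguerre sequence and satisfies $\liminf k^a\gamma_k^{1/k}>0$. The theorem of \cite{BR} and Corollary \ref{Counter} give
\[
2\,\le\,a_*\,\le\,3,
\]
and we do not know the exact value. The inequality \eqref{eq:mod} is an equality at $v=1$, so that Lemma \ref{Mod} leaves no room for improvement when $\alpha=3$. However, our proof bounds $|K|$ pointwise and ignores the cancellations in the integral of $t^{\beta-1}g(t^\alpha)K(t)$, and a finer analysis might reach smaller exponents.

A second question concerns the Mittag-Leffler functions themselves. For $\alpha\ge 2$, the zeros of $E_{\alpha,1}$ are all negative -- see the proof of Theorem 1 (b) in \cite{GGPS} and the references therein. By the P\'olya--Schur theorem, this means that the sequence $k!/\Gamma(\alpha k+1)$ preserves real-rootedness. For non-integer $\alpha$ it is naturally interpolated by a meromorphic function, to which Laguerre's theorem does not apply, and it is not covered by our results. Theorem \ref{Main} suggests the following.

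\medskip

\begin{conjecture}
For all sufficiently large real $\alpha$, the sequence $k!/\Gamma(\alpha k+1)$ is a {\em CZDS}.
\end{conjecture}

Finally, we have not tried to optimize the constant $37$ in Corollary \ref{Hutch}. It would be interesting to find its best value, and to decide whether $\eu^{-k^r}$ is a CZDS for $2<r<5/2$, the case $r=2$ being covered by Laguerre's theorem.

\begin{thebibliography}{99}

\bibitem{Akh} N.~I. Akhiezer. {\em The Classical Moment Problem and Some Related Questions in Analysis.} Oliver \& Boyd, Edinburgh, 1965.

\bibitem{BCCG} A.~Bakan, T.~Craven, G.~Csordas and A.~Golub. Weakly increasing zero-diminishing sequences. {\em Serdica Math. J.} 22 (1996), 547--570.

\bibitem{BR} A.~Bakan and S.~Ruscheweyh. Solution of the Karlin problem for zero-diminishing sequences satisfying a Carleman condition. {\em Proc. Amer. Math. Soc.} 136 (2008), 2665--2674.

\bibitem{CC95} T.~Craven and G.~Csordas. Complex zero decreasing sequences. {\em Methods Appl. Anal.} 2 (1995), 420--441.

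\bibitem{CC04} T.~Craven and G.~Csordas. Composition theorems, multiplier sequences and complex zero decreasing sequences. In {\em Value Distribution Theory and Related Topics}, Kluwer, Boston, 2004, 131--166.

\bibitem{CS} H.~B. Curry and I.~J. Schoenberg. On P\'olya frequency functions IV: the fundamental spline functions and their limits. {\em J. Analyse Math.} 17 (1966), 71--107.

\bibitem{FNS} J.~Forsg\aa rd, D.~Novikov and B.~Shapiro. A tropical analog of Descartes' rule of signs. {\em Int. Math. Res. Not.} 2017, no.~12, 3726--3750.

\bibitem{GGPS} R.~Garrappa, S.~Gerhold, M.~Popolizio and T.~Simon. On some inequalities for the two-parameter Mittag-Leffler function in the complex plane. {\em J. Math. Anal. Appl.} 551 (2025), 129588.

\bibitem{Hut} J.~I. Hutchinson. On a remarkable class of entire functions. {\em Trans. Amer. Math. Soc.} 25 (1923), 325--332.

\bibitem{Karlin} S.~Karlin. {\em Total Positivity, Vol.~I.} Stanford University Press, Stanford, 1968.

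\bibitem{Lag} E.~Laguerre. {\em \OE uvres, Tome I.} Gauthier-Villars, Paris, 1898.

\end{thebibliography}

\end{document}
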